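\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{intromain}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\vR}{\mathcal{R}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title[Heights and amalgamation]{A short proof of the amalgamation theorem for circularly-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Ghaswala proved that circular orderings of the factors of an amalgamated free product extend to the whole group exactly when the lifted left orderings extend to the amalgam of the associated central extensions. We give a short, self-contained proof, in which the circular ordering is the coboundary of an integer-valued height function. Combined with a theorem of Bludov and Glass, the same function gives a necessary and sufficient condition that involves only circular orderings of the factors.
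\end{abstract}

\maketitle

\section{Introduction}

A \emph{left ordering} of a group arranges its elements along a line, and a \emph{circular ordering} arranges them around a circle, in each case so that left multiplication preserves the arrangement. Unrolling the circle turns a circularly-ordered group $(G,c)$ into a left-ordered group $(\wt G,<_c)$, its \emph{lift}, which is a central extension of $G$ by $\ZZ$ \cite{Zeleva}.

Orderings of the factors of an amalgamated free product need not extend to the product. Bludov and Glass \cite{BG} determined when left orderings do. For circular orderings, Baik and Samperton \cite{BS} treated free products, and Clay and Ghaswala reduced the general problem to the left-ordered one by the following theorem. (McDonough and Wise \cite{MW} later used trees to handle graphs of groups with convex edge groups.) The index set $I\neq\emptyset$ and all of the groups may have any cardinality.

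\begin{intromain}[{\cite[Theorem 1]{CG}}]\label{main}
Let $(H,d)$ and $(G_i,c_i)$, $i\in I$, be circularly-ordered groups, and let $\phi_i:H\to G_i$ be order-preserving embeddings. Let $G$ be the free product of the $G_i$ amalgamated along the maps $\phi_i$, and let $E$ be the free product of the lifts $\wt G_i$ amalgamated along the lifted maps $\wt\phi_i:\wt H\to\wt G_i$. Then these two conditions are equivalent:
\begin{enumerate}
\item Some circular ordering of $G$ restricts to $c_i$ on every $G_i$.
\item Some left ordering of $E$ restricts to $<_{c_i}$ on every $\wt G_i$.
\end{enumerate}
\end{intromain}

The proof in \cite{CG} first shows that lifting and \v{Z}eleva's quotient construction form an equivalence of categories. It extends this to an equivalence of two larger categories, and then identifies a colimit using normal forms. A more direct route is outlined in \cite[Remark 2.10]{CG}: identify $G$ with the quotient of $E$ by a central element $z$, check that $z$ is cofinal, and apply the quotient construction. That route is the closest to ours, and we take the identification $E/\langle z\rangle\cong G$ from it. It still depends on knowing that the quotient construction gives an invariant circular ordering, and on the first equivalence of categories \cite[Lemma 2.8 and Proposition 2.9]{CG} to recognize the orderings induced on the factors.

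We replace both of these by a formula. Give $z^n$ height $2n$, and give the elements strictly between $z^n$ and $z^{n+1}$ height $2n+1$. The circular ordering we want is the coboundary of the height. Invariance and the cocycle condition then hold for formal reasons, and agreement with $c_i$ amounts to the definition of multiplication in $\wt G_i$. What remains, cofinality included, follows from one inequality: if $id\le x,y<z$ then $id\le xy<z^2$. The only facts we quote are the two needed to state the theorem, namely that lifts are left-ordered groups and that factors embed in an amalgamated product.

The ingredients have classical sources. The height is a symmetrized form of the floor function used to define translation numbers (see \cite{BH,CG22}). Lemma \ref{identity} is a cochain-level version of the relation between the orientation and Euler cocycles, which Calegari \cite[Lemma 2.3.6]{Calegari} attributes to Ghys, Jekel and Thurston; compare also \cite[Proposition 2.3]{CG21}. The inequality above occurs in the proof of \cite[Lemma 2.8]{CG}, and Mann and Rivas \cite[Lemma 5.2]{MR} observed that cofinality of a central element can be tested on generators.

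Heights also allow us to remove the lifts from the criterion. Clay and Ghaswala give a necessary condition in terms of families of circular orderings with constant Euler class, and prove it sufficient when the maps $H^1(G_i;\ZZ)\to H^1(H;\ZZ)$ are onto \cite[Propositions 4.4 and 4.9]{CG}. They ask for sufficient conditions that do not mention left orderings of the lifts \cite[Question 4.11]{CG}. With the bounded Euler class one obtains a condition that is both necessary and sufficient, with no hypothesis on $H^1$.

\begin{intromain}\label{intrinsic}
The conditions of Theorem \ref{main} hold if and only if there are normal families $\vR_i$ of circular orderings of $G_i$ such that $c_i\in\vR_i$, all members of $\vR_i$ have the same bounded Euler class, and $\phi_i^*\vR_i$ is independent of $i$.
\end{intromain}

Section \ref{background} recalls the definitions and introduces heights. Section \ref{amalgamation} proves Theorem \ref{main}. Section \ref{families}, which is not needed for that proof, is devoted to Theorem \ref{intrinsic}.

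\section{Background and heights}\label{background}

A \emph{left ordering} of a group $G$ is a strict total order invariant under left multiplication. It is determined by its \emph{positive cone} $\{g\mid g>id\}$, and the positive cones are the subsemigroups $P$ with $G=P\sqcup P^{-1}\sqcup\{id\}$.

\begin{definition}\label{circular}
A \emph{circular ordering} of $G$ is a function $c:G^3\to\{0,\pm1\}$ such that, for all $g,a_1,\dots,a_4\in G$:
\begin{enumerate}
\item[(a)] $c(a_1,a_2,a_3)=0$ exactly when two of $a_1,a_2,a_3$ coincide;
\item[(b)] $c(a_2,a_3,a_4)-c(a_1,a_3,a_4)+c(a_1,a_2,a_4)-c(a_1,a_2,a_3)=0$;
\item[(c)] $c(ga_1,ga_2,ga_3)=c(a_1,a_2,a_3)$.
\end{enumerate}
\end{definition}

Orderings of either kind can be pulled back along an injective homomorphism $\phi$. We denote the pullback by $\phi^*$, and call $\phi$ an \emph{order-preserving embedding} if it pulls the ordering of its target back to that of its source.

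\begin{construction}[\cite{Zeleva}]\label{lift}
Given $(G,c)$, put $f_c(a,b)=1$ if $ab=id\neq a$ or $c(id,a,ab)=-1$, and $f_c(a,b)=0$ otherwise.\footnote{The condition $c(id,a,ab)=-1$ is written as $c(id,ab,a)=1$ in \cite{CG}. Taking $a_4=a_2$ in (b) shows that these agree.} The \emph{lift} $\wt G=\wt G_c$ is the group with underlying set $\ZZ\times G$ and product
\[
(n,a)(m,b)=(n+m+f_c(a,b),ab).
\]
It has a left ordering $<_c$ in which $(n,a)\ge_c id$ if and only if $n\ge0$.
\end{construction}

The element $z=(1,id)$ is central and positive, and generates the kernel of the projection $\wt G\to G$. We have $(n,a)=z^n(0,a)$, and $id\le_c(0,a)<_c z$ because $(-1,a)$ is negative. An order-preserving embedding $\phi:(H,d)\to(G,c)$ satisfies $f_c(\phi(a),\phi(b))=f_d(a,b)$, so it lifts to the order-preserving embedding $\wt\phi(n,a)=(n,\phi(a))$.

Now let $\pi:E\to G$ be any surjective homomorphism whose kernel is generated by a central element $z$. If $\rho:E\to\ZZ$ satisfies $\rho(zx)=\rho(x)+2$ for all $x$, define its \emph{coboundary} $\partial\rho:G^3\to\ZZ$ by
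\[
\partial\rho(a_1,a_2,a_3)=\rho(x_1^{-1}x_2)+\rho(x_2^{-1}x_3)-\rho(x_1^{-1}x_3),\qquad\text{where }\pi(x_j)=a_j.
\]
This is well defined, since replacing one $x_j$ by $zx_j$ changes two terms by amounts that cancel. It satisfies (c) because it depends only on the elements $x_j^{-1}x_k$. It satisfies (b) because each $\rho(x_j^{-1}x_k)$ with $j<k$ occurs twice in the alternating sum, with opposite signs. By (c), it is determined by the values
\begin{equation}\label{defect}
\partial\rho(id,a,ab)=\rho(x)+\rho(y)-\rho(xy),\qquad\text{where }\pi(x)=a,\ \pi(y)=b.
\end{equation}

\begin{definition}\label{height}
Suppose in addition that $E$ is left-ordered, that $z>id$, and that the intervals $[z^n,z^{n+1})$, $n\in\ZZ$, cover $E$. The \emph{height} of $x\in E$ is
\[
\rho(x)=\begin{cases}2n&\text{if }x=z^n,\\ 2n+1&\text{if }z^n<x<z^{n+1}.\end{cases}
\]
\end{definition}

Left invariance gives $\rho(zx)=\rho(x)+2$, so $\partial\rho$ is defined. We write $\rho_c$ for the height on a lift $\wt G_c$. Thus $\rho_c(n,a)$ is $2n$ if $a=id$, and $2n+1$ otherwise.

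\begin{lemma}\label{identity}
Every circular ordering $c$ satisfies $\partial\rho_c=c$.
\end{lemma}
\begin{proof}
Take $x=(0,a)$ and $y=(0,b)$ in \eqref{defect}. If $a=id$ or $b=id$ the result is $0$, as required. Otherwise it is $2-\rho_c(xy)$, and $xy=(f_c(a,b),ab)$ has height $1$, $2$ or $3$ according as $c(id,a,ab)$ is $1$, $0$ or $-1$.
\end{proof}

\section{Ordering free products with amalgamation}\label{amalgamation}

\begin{proof}[Proof of Theorem \ref{main}]
The elements $(1,id)$ of the groups $\wt G_i$ are identified in $E$ to one element $z$, which is central because it commutes with every factor. Imposing the relation $z=id$ turns each $\wt G_i$ into $G_i$, and turns the amalgamating relations $\wt\phi_i(n,h)=\wt\phi_j(n,h)$ into $\phi_i(h)=\phi_j(h)$. Hence the projections $\wt G_i\to G_i$ induce a surjection $\pi:E\to G$ with kernel $\langle z\rangle$.

\medskip
\noindent$(1)\Rightarrow(2)$. Let $c$ extend the $c_i$. The order-preserving inclusions $\wt G_i\to\wt G_c$ agree on $\wt H$, so they induce a homomorphism $\theta:E\to\wt G_c$. The second coordinate of $\theta$ is $\pi$, so $\ker\theta\subset\langle z\rangle$. Since $\theta(z^n)=(n,id)$, the map $\theta$ is injective. Pulling back $<_c$ gives the required left ordering.

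\medskip
\noindent$(2)\Rightarrow(1)$. Let $<$ extend the $<_{c_i}$, so that $z>id$, and put $J=\{x\in E\mid id\le x<z\}$. For $x,y\in J$ we have
\begin{equation}\label{inequality}
id\le x\le xy<xz=zx<z^2.
\end{equation}
Thus $xy\in J\cup zJ$, and $\pi(J)$ is closed under multiplication. It contains each $G_i$, because $(0,a)\in J$ for $a\in G_i$. Therefore $\pi(J)=G$. In other words, the intervals $z^nJ=[z^n,z^{n+1})$ cover $E$, so the height $\rho$ is defined on $E$.

Set $c=\partial\rho$. Like every coboundary, $c$ satisfies (b) and (c). Since $\rho$ restricts to $\rho_{c_i}$ on $\wt G_i$, Lemma \ref{identity} shows that $c$ restricts to $c_i$ on $G_i$.

It remains to show that $c(id,a,ab)$ is $0$ when one of $a,b,ab$ is the identity, and is $\pm1$ otherwise. Choose $x,y\in J$ in \eqref{defect}. If $a=id$ or $b=id$, then $x=id$ or $y=id$ and the value is $0$. If not, the value is $2-\rho(xy)$, and $id<xy<z^2$ by \eqref{inequality}. So $\rho(xy)\in\{1,2,3\}$, with $\rho(xy)=2$ exactly when $xy\in\langle z\rangle$, that is, when $ab=id$.
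\end{proof}

\begin{remark}
The proof also gives the bijection between the two sets of extensions noted in \cite[Remark 3.10]{CG}. The left ordering built from $c$ has height $\rho_c\theta$, whose coboundary is $c$. Moreover, if the heights of two extending left orderings have the same coboundary, then by \eqref{defect} their difference is a homomorphism $E\to\ZZ$. It vanishes on the factors, so the two heights are equal, and so are the positive cones $\{\rho>0\}$.
\end{remark}

\section{Normal families and the bounded Euler class}\label{families}

Given an ordering $<$ or $c$ of a group and an element $g$, write $<^g$ or $c^g$ for its pullback under $y\mapsto g^{-1}yg$. A set of orderings is a \emph{normal family} if it is closed under these operations. We use the following part of the theorem of Bludov and Glass, in the formulation of \cite[Theorem 4.1]{CG}.

\begin{theorem}[{\cite[Theorem A]{BG}}]\label{bludov-glass}
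Let $\psi_i:(K,<)\to(K_i,<_i)$, $i\in I$, be order-preserving embeddings of left-ordered groups. Suppose that each $<_i$ belongs to a normal family $\vN_i$ of left orderings of $K_i$, and that $\psi_i^*\vN_i$ is independent of $i$. Then the free product of the $K_i$ amalgamated along the $\psi_i$ has a left ordering extending every $<_i$.
\end{theorem}

Two circular orderings $c,c'$ of a group $G$ have the \emph{same bounded Euler class}, written $c'\sim c$, if there is a bounded function $\beta:G\to\ZZ$ with
\[
f_c(a,b)-f_{c'}(a,b)=\beta(a)+\beta(b)-\beta(ab)\qquad\text{for all }a,b\in G.
\]
This invariant is due to Ghys, and for circle actions it detects semiconjugacy \cite{Ghys,BFH}. We need only the definition. Twice the left-hand side equals $c'(id,a,ab)-c(id,a,ab)$, so by \eqref{defect} and Lemma \ref{identity} the equation says that $c'=\partial(\rho_c+2\beta\pi)$, where $\pi:\wt G_c\to G$ is the projection.

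Call a function $\sigma=\rho_c+2\beta\pi$, with $\beta:G\to\ZZ$ bounded, a \emph{perturbation} of $\rho_c$. Then $c'\sim c$ if and only if $c'=\partial\sigma$ for some perturbation $\sigma$. This $\sigma$ is unique, since the difference of two choices is a bounded homomorphism to $\ZZ$. The next lemma is a bounded version of \cite[Construction 4.5]{CG}, and it is uniqueness that removes the need for a hypothesis on $H^1$.

\begin{lemma}\label{canonical}
Let $c'\sim c$, and let $\sigma$ be the perturbation of $\rho_c$ with $\partial\sigma=c'$. Then $\{\sigma>0\}$ is the positive cone of a left ordering $L_c(c')$ of $\wt G_c$, which is $<_c$ when $c'=c$. Furthermore:
\begin{enumerate}
\item If $x\in\wt G_c$ and $g=\pi(x)$, then $(c')^g\sim c$ and $L_c((c')^g)=L_c(c')^x$.
\item If $\phi:(H,d)\to(G,c)$ is an order-preserving embedding, then $\phi^*c'\sim d$ and $L_d(\phi^*c')=\wt\phi^*L_c(c')$.
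\end{enumerate}
\end{lemma}
\begin{proof}
Since $\partial\sigma$ is a circular ordering, \eqref{defect} gives
\begin{equation}\label{quasi}
\sigma(id)=0,\qquad\sigma(x^{-1})=-\sigma(x),\qquad|\sigma(x)+\sigma(y)-\sigma(xy)|\le1.
\end{equation}
Also $\sigma(z^n)=2n$, and $\sigma$ takes odd values outside $\langle z\rangle$, so it vanishes only at the identity. By \eqref{quasi}, the set $\{\sigma\ge1\}$ is therefore a positive cone. When $c'=c$ we have $\sigma=\rho_c$, which gives $<_c$.

For (1), put $\tau(y)=\sigma(x^{-1}yx)$. The function $\tau-\sigma$ takes even values, is constant on cosets of $\langle z\rangle$, and has absolute value at most $2$ by \eqref{quasi}. So $\tau$ is a perturbation of $\rho_c$. Its coboundary is $(c')^g$, and $\{\tau>0\}$ is the positive cone of $L_c(c')^x$.

For (2), note that $\rho_c\wt\phi=\rho_d$. Hence $\sigma\wt\phi$ is a perturbation of $\rho_d$. Its coboundary is $\phi^*c'$, and $\{\sigma\wt\phi>0\}$ is the positive cone of $\wt\phi^*L_c(c')$.
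\end{proof}

\begin{proof}[Proof of Theorem \ref{intrinsic}]
Suppose that a circular ordering $c$ of the amalgam $G$ extends the $c_i$. Let $\vR_i$ consist of the restrictions to $G_i$ of the orderings $c^g$, $g\in G$. This family is normal and contains $c_i$. The set $\phi_i^*\vR_i$ is independent of $i$ because the $\phi_i$ agree as maps into $G$. Finally $c^g\sim c$ by Lemma \ref{canonical}(1), so $c'\sim c_i$ for all $c'\in\vR_i$ by Lemma \ref{canonical}(2).

Conversely, given the families $\vR_i$, put $\vN_i=L_{c_i}(\vR_i)$. By Lemma \ref{canonical}, this is a normal family of left orderings of $\wt G_i$ containing $<_{c_i}$, and
\[
\wt\phi_i^*\vN_i=L_d(\phi_i^*\vR_i)
\]
is independent of $i$. Theorem \ref{bludov-glass} now gives condition (2) of Theorem \ref{main}.
\end{proof}

\begin{remark}
The second part of \cite[Question 4.11]{CG} asks whether constancy of the ordinary Euler class already suffices, with no hypothesis on $H^1$. Theorem \ref{intrinsic} does not decide this.
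\end{remark}

\end{document}
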